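\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cardc}{\mathfrak{c}}
\newcommand{\homeo}{\cong}
\newcommand{\restrict}{\upharpoonright}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Semicircles, squares, and homogeneous compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Milovich's theorem that some path-connected homogeneous compactum with cellularity $\cardc$ is not a product of dyadic compacta and first countable compacta. The example contains no square, so it is not a nontrivial product of any spaces at all. We also give a direct proof of his theorem on pathwise connectifications of products of topological sums.
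\end{abstract}

\maketitle

\section{Introduction}

Zero-dimensional homogeneous compacta with cellularity $\cardc$ go back to Maurice \cite{Maurice}. Milovich \cite{Milovich} glued powers of one of them along a circle and obtained a path-connected homogeneous compactum that is \emph{exceptional}, meaning that it cannot be written as a product in which each factor is a dyadic or first countable compactum. This was a ZFC example; the homogeneity of an earlier example of van Mill \cite{vanMill} is independent of ZFC. We shall prove Milovich's result \cite[Theorem~4.5]{Milovich} with a stronger conclusion about products.

\begin{theorem}\label{THMmain}
Some path-connected homogeneous compact Hausdorff space $Y$ has cellularity and weight $\cardc$, satisfies $\ind Y=1$, and has the following properties.
\begin{enumerate}
\item\label{prime} If $Y\homeo\prod_{j\in J}X_j$, then one factor is homeomorphic to $Y$ and all the others are singletons.
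\item\label{nocaliber} $Y$ is not homeomorphic to a product of compacta each of which has character less than $\cardc$ or has $\cardc$ as a caliber.
\item\label{exceptional} $Y$ is exceptional.
\end{enumerate}
\end{theorem}

The hard part of the proof in \cite{Milovich} is (\ref{nocaliber}). There, a hypothetical factorization is sorted into two groups of factors, a $G_\delta$ argument shows that the factors of small character are countable in number, and an analysis of the coordinates on which a slice depends produces a large cellular family in the other group. We need none of these steps. A nontrivial product of path-connected Hausdorff spaces contains a square, and a one-dimensional space does not. This gives (\ref{prime}), after which (\ref{nocaliber}) and (\ref{exceptional}) are questions about the single space $Y$. The fact about squares is folklore, but to our knowledge it has not been applied to this example.

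The construction by semicircles is Milovich's, as are the ideas of using sections to get paths and rotations to get homogeneity. We describe the space as a set of functions, which makes the general theory of amalgams unnecessary: two sections suffice to join any two points, and the dimension can be read off from a subbase. We also replace Maurice's space by one whose homogeneity can be proved in a few lines. The complete proof occupies Sections~\ref{SECsemi} and~\ref{SECmain}.

The other application of amalgams in \cite{Milovich} concerns \emph{pathwise connectifications} of a space, that is, path-connected spaces in which it embeds densely. In Section~\ref{SECconn}, which is independent of the rest of the paper, we prove this result \cite[Theorem~1.1]{Milovich} directly as well.

\begin{theorem}\label{THMconn}
Let $P$ be a product of infinitely many spaces, each a topological sum of infinitely many nonempty spaces. If all the summands are $T_i$, where $i\in\{1,2,3,3\frac12\}$, then $P$ has a $T_i$ pathwise connectification. If the summands are metrizable and the product is countable, then $P$ has a metrizable pathwise connectification.
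\end{theorem}

\section{Functions on semicircles}\label{SECsemi}

Our terminology is that of \cite{Engelking}, and a compactum is a compact Hausdorff space. Let $\T$ be the group of complex numbers of modulus $1$. For $x\in\T$, let $S_x$ be the open semicircle with midpoint $x$. Note that $t\in S_x$ iff $x\in S_t$, and that $S_x\cap S_{-x}=\emptyset$.

\begin{definition}\label{DEFY}
Given a nonempty zero-dimensional compactum $K$, let $Y$ be the set of all functions, continuous or not, from an open semicircle to $K$:
\[
Y=\bigcup_{x\in\T}K^{S_x}.
\]
Give $Y$ the topology generated by the sets
\[
[t,U]=\{y\in Y: t\in\dom y\text{ and }y(t)\in U\},
\]
where $t\in\T$ and $U$ is clopen in $K$. Call finite intersections of these sets \emph{basic}. Let $\pi(y)$ be the midpoint of $\dom y$.
\end{definition}

We record three immediate consequences.
\begin{enumerate}
\item[(a)] The map $\pi\colon Y\to\T$ is continuous, because $\pi^{-1}S_t=[t,K]$ and the open semicircles form a subbase of $\T$.
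\item[(b)] Each fiber $\pi^{-1}\{x\}=K^{S_x}$ inherits the product topology, so it is a zero-dimensional Hausdorff space.
\item[(c)] The map $\la x,f\ra\mapsto f\restrict S_x$ from $\T\times K^{\T}$ onto $Y$ is continuous, because the preimage of $[t,U]$ is $S_t\times\{f:f(t)\in U\}$.
\end{enumerate}

\begin{lemma}\label{LEMY}
$Y$ is a path-connected compactum and $\ind Y=1$. If $K$ is homogeneous, then so is $Y$.
\end{lemma}

\begin{proof}
By (c), $Y$ is compact. Points in different fibers have disjoint neighborhoods by (a). Distinct points of one fiber disagree at some $t$, so they are separated by $[t,U]$ and $[t,K\setminus U]$ for some clopen $U$. Thus, $Y$ is Hausdorff.

By (c), any two points of $Y$ that are restrictions of the same $f\in K^{\T}$ are joined by a path. Given $y,z\in Y$, extend $z$ to some $f\in K^{\T}$ and set $w=f\restrict S_{-\pi(y)}$. Then $z$ is joined to $w$. Since $w$ and $y$ have disjoint domains, they too have a common extension, so $w$ is joined to $y$. Thus, $Y$ is path-connected. As $Y$ is not a singleton, $\ind Y\geq1$.

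The open sets $[t,U]$, $[t,K\setminus U]$, and $[-t,K]$ are pairwise disjoint, and they cover all of $Y$ except the two fibers over the endpoints of $S_t$. Hence, those two fibers contain the boundary of $[t,U]$. The boundary of any basic set therefore lies in a union of finitely many fibers. Such a union is the topological sum of these fibers by (a), so it is zero-dimensional by (b). Thus, $\ind Y\leq1$.

Finally, let $K$ be homogeneous and $y,z\in Y$. Set $a=\pi(z)/\pi(y)$. Choose autohomeomorphisms $\la h_t\ra_{t\in\T}$ of $K$ such that $h_t(y(t))=z(at)$ for all $t\in\dom y$. Send each $w\in Y$ to the function $at\mapsto h_t(w(t))$ with domain $a\cdot\dom w$. This bijection of $Y$ takes $y$ to $z$. It is a homeomorphism because it permutes the subbase, taking $[t,U]$ onto $[at,h_t(U)]$.
\end{proof}

\section{A homogeneous compactum that does not factor}\label{SECmain}

We first need a suitable $K$. The space in the next lemma is known to be homogeneous: it falls under a result announced by Motorov \cite{Motorov} and under the theorem of Dow and Pearl \cite{DowPearl} on countable powers of zero-dimensional first countable spaces. We prove the case we need, by the standard device of deleting a point.

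\begin{lemma}\label{LEMK}
There is a zero-dimensional homogeneous compactum $K$ of weight $\cardc$ with $\cardc$ pairwise disjoint nonempty clopen subsets.
\end{lemma}

\begin{proof}
Let $D=2^\omega\times2$ be the Alexandroff duplicate of the Cantor set. The points of $2^\omega\times\{1\}$ are isolated, and the other basic open sets are obtained by deleting finitely many isolated points from $U\times2$, where $U$ is nonempty and clopen in $2^\omega$. Then $D$ is a first countable zero-dimensional compactum of weight $\cardc$, and so is $K=D^\omega$. Fixing the first coordinate at an isolated point of $D$ gives the required $\cardc$ clopen sets.

Every infinite clopen $E\subseteq D$ is homeomorphic to $D$. Indeed, by compactness, $E$ differs by finitely many isolated points from some $U\times2$ as above, and $U\times2\homeo D$ because $U\homeo2^\omega$. Deleting an isolated point from an infinite clopen set does not change its homeomorphism type: put that point at the head of a convergent sequence of distinct isolated points of the set, and shift the sequence.

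Hence, every nonempty clopen box in $K$ is homeomorphic to $F\times K$ for some finite discrete $F$. Every nonempty clopen subset of $K$ is a finite disjoint union of such boxes, so it is a finite sum of copies of $K$. Now let $p\in K$. Since $p$ is not isolated, it has a clopen local base $K=V_0\supsetneq V_1\supsetneq\cdots$, and
\[
K\setminus\{p\}=\bigoplus_{n<\omega}(V_n\setminus V_{n+1})\homeo\omega\times K.
\]
So for all $p,q\in K$ there is a homeomorphism from $K\setminus\{p\}$ to $K\setminus\{q\}$. Its extension to the one-point compactifications is an autohomeomorphism of $K$ taking $p$ to $q$.
\end{proof}

The next lemma uses two textbook facts. In a Hausdorff space, distinct points joined by a path are joined by an arc, that is, by a homeomorphic copy of $[0,1]$ \cite[Section~31]{Willard}. Also, $\ind[0,1]^2=2$, so no regular space $X$ with $\ind X\leq1$ contains a copy of $[0,1]^2$ \cite[Sections~7.1 and~7.3]{Engelking}.

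\begin{lemma}\label{LEMsquare}
If a nonempty product $X=\prod_{j\in J}X_j$ is a path-connected compactum and $\ind X\leq1$, then at most one factor has more than one point.
\end{lemma}

\begin{proof}
Each factor is a retract of $X$, so it is path-connected and Hausdorff. If two factors had more than one point, then each would contain an arc, and $X$ would contain a copy of $[0,1]^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THMmain}]
Apply Definition~\ref{DEFY} to the space $K$ of Lemma~\ref{LEMK}. By Lemma~\ref{LEMY}, $Y$ is a path-connected homogeneous compactum and $\ind Y=1$. Lemma~\ref{LEMsquare} now gives (\ref{prime}).

Being compact of weight $\cardc$, the space $K$ has only $\cardc$ clopen sets, so $w(Y)\leq\cardc$. If $\la U_\alpha\ra_{\alpha<\cardc}$ are pairwise disjoint nonempty clopen subsets of $K$, then the sets $[1,U_\alpha]$ are pairwise disjoint, nonempty, and open in $Y$. Hence, $c(Y)=w(Y)=\cardc$, and $\cardc$ is not a caliber of $Y$. Nor is $Y$ dyadic, for Cantor cubes, and hence their continuous images, have countable cellularity \cite[Section~2.3]{Engelking}.

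Next, fewer than $\cardc$ basic neighborhoods of a point $y$ involve fewer than $\cardc$ points of $\T$. Changing the value of $y$ at some other point of its domain gives a second element of all these neighborhoods. Hence, $\chi(Y)=\cardc$.

By (\ref{prime}), every product homeomorphic to $Y$ has a factor homeomorphic to $Y$. That factor has character $\cardc$, does not have $\cardc$ as a caliber, and is not dyadic. This proves (\ref{nocaliber}) and (\ref{exceptional}).
\end{proof}

\begin{remark}
The proof works for any $K$ with the properties listed in Lemma~\ref{LEMK}. If $K$ is Maurice's lexicographically ordered $2^\gamma$, with $\gamma$ a countable indecomposable ordinal greater than $\omega$, then $Y$ is exactly the space of \cite{Milovich}. So that space also has no nontrivial factorization.
\end{remark}

\section{Connectifiable products}\label{SECconn}

As in \cite{Milovich}, we obtain Theorem~\ref{THMconn} from the density of the irrationals in an interval. We build the connectification inside a product of cones, so that it inherits its separation and metrization properties.

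\begin{definition}
The \emph{cone} $CZ$ over a nonempty space $Z$ consists of the open subspace $(0,1]\times Z$ and a vertex $v$ with basic neighborhoods $\{v\}\cup((0,\varepsilon)\times Z)$. Write $rz$ for $\la r,z\ra$ if $r>0$, and set $0z=v$. The \emph{height} of $rz$ is $|rz|=r$.
\end{definition}

This is the usual cone of metric topology. The height is continuous, as is $r\mapsto rz$ for each $z$. If $Z$ is $T_i$, then so is $CZ$: the height separates $v$ from every closed set missing $v$, and every other point has a closed $T_i$ neighborhood $[\varepsilon,1]\times Z$. If $d\leq1$ is a compatible metric on $Z$, then $CZ$ is metrized by taking the distance from $rz$ to $sw$ to be $|r-s|+\min\{r,s\}\,d(z,w)$.

\begin{proof}[Proof of Theorem~\ref{THMconn}]
A product of $T_i$ pathwise connectifications is a $T_i$ pathwise connectification of the product. So, after grouping factors and grouping summands, we may assume $P=\prod_{m<\omega}\bigoplus_{n<\omega}Z_{m,n}$ with every $Z_{m,n}$ nonempty. Identify $\omega^\omega$ with the space $B$ of irrationals in $[0,1]$, and define continuous maps $h_{m,n}\colon[0,1]\to[0,1]$ by
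\[
h_{m,n}(x)=\dist\bigl(x,\{0\}\cup\{p\in B:p(m)\neq n\}\bigr).
\]
Then $h_{m,n}(0)=0$, and for $p\in B$ we have $h_{m,n}(p)>0$ iff $p(m)=n$. Set
\[
Q=\Bigl\{\la x,u\ra\in[0,1]\times\prod_{m,n}CZ_{m,n}:|u_{m,n}|=h_{m,n}(x)\text{ for all }m,n\Bigr\}.
\]
If the summands are $T_i$ (metrizable), then so is $Q$.

Each $z\in\prod_{m,n}Z_{m,n}$ gives a path $x\mapsto\la x,\la h_{m,n}(x)z_{m,n}\ra_{m,n}\ra$ in $Q$. These paths cover $Q$, and they all start at the unique point of $Q$ over $0$. Hence, $Q$ is path-connected. Since $B$ is dense in $[0,1]$, the same paths show that $Q_B=\{\la x,u\ra\in Q:x\in B\}$ is dense in $Q$.

It remains to see that $P\homeo Q_B$. Given $y\in P$, define $p\in B$ by $y_m\in Z_{m,p(m)}$. Send $y$ to $\la p,u\ra$, where $u_{m,n}=h_{m,n}(p)y_m$ if $p(m)=n$, and $u_{m,n}$ is the vertex otherwise. This is a bijection onto $Q_B$. It is continuous because $p$ depends continuously on $y$ and the condition $p(m)=n$ is clopen. Its inverse is continuous because, on the open subset of $Q_B$ where $p(m)=n$, the point $y_m$ is the $Z_{m,n}$-coordinate of $u_{m,n}$.
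\end{proof}

\begin{thebibliography}{9}

\bibitem{DowPearl} A. Dow and E. Pearl, \emph{Homogeneity in powers of zero-dimensional first-countable spaces}, Proc. Amer. Math. Soc. \textbf{125} (1997), 2503--2510.

\bibitem{Engelking} R. Engelking, \emph{General Topology}, revised ed., Heldermann, Berlin, 1989.

\bibitem{Maurice} M. A. Maurice, \emph{Compact Ordered Spaces}, Mathematical Centre Tracts 6, Mathematisch Centrum, Amsterdam, 1964.

\bibitem{vanMill} J. van Mill, \emph{On the character and $\pi$-weight of homogeneous compacta}, Israel J. Math. \textbf{133} (2003), 321--338.

\bibitem{Milovich} D. Milovich, \emph{Amalgams, connectifications, and homogeneous compacta}, arXiv:math/0607554 (2006).

\bibitem{Motorov} D. B. Motorov, \emph{Zero-dimensional and linearly ordered bicompacta: properties of homogeneity type}, Russian Math. Surveys \textbf{44} (1989), no.~6, 190--191.

\bibitem{Willard} S. Willard, \emph{General Topology}, Addison-Wesley, Reading, MA, 1970.

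\end{thebibliography}

\end{document}
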